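\documentclass[11pt]{article}
\usepackage{amsfonts, amsmath, amsthm, amssymb, hyperref}
\usepackage{microtype, fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ns}{\mathrm{ns}}
\newcommand{\ff}{\mathrm{ff}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sd}{\bigtriangleup}

\title{Near-sunflowers and focal families without alterations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We simplify the proof of the Alon--Holzman theorem on families of sets with no
near-sunflower or no focal family of a given size. One union bound replaces the
two alteration arguments behind the lower bounds. It yields both bounds with the
constant $\frac12$, and the families it produces can be taken to be linear codes.
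\end{abstract}

\section{Introduction} \label{sec:introduction}

Sunflowers go back to the work of Erd\H{o}s and Rado~\cite{ER}. They can be
defined one element at a time: $r$ distinct subsets of $[n]=\{1,\ldots,n\}$ form
a \emph{sunflower} if each element lies in at most one of them or in all of them.
Erd\H{o}s and Szemer\'edi~\cite{ES} conjectured that excluding such an $r$-tuple
limits a family to $c^n$ members for some $c=c(r)<2$ and all large $n$. This was
recently proved by Buci\'c, He and Lee~\cite{BHL}, using the polynomial method.
Earlier, Alon and Holzman~\cite{AH} had obtained bounds of this form by elementary
means for the following two relatives of sunflowers.

\begin{definition} \label{def:ns}
Distinct sets $X_0,\ldots,X_{r-1}\subseteq[n]$ form a \emph{near-sunflower} of
size $r$ if each element of $[n]$ lies in at most one of them or in at least
$r-1$ of them.
\end{definition}

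\begin{definition} \label{def:ff}
Distinct sets $X_0,\ldots,X_{r-1}\subseteq[n]$ form a \emph{focal family} of size
$r$, with focus $X_0$, if the symmetric differences
$X_0\sd X_1,\ldots,X_0\sd X_{r-1}$ are pairwise disjoint.
\end{definition}

In the language of binary vectors used in~\cite{AH}, the second definition says
that in each coordinate at most one vector differs from the focus. In particular,
every focal family is a near-sunflower. Write $g^{\ns}_r(n)$ for the largest size
of a family of subsets of $[n]$ with no near-sunflower of size $r$, and
$g^{\ff}_r(n)$ for the largest size of one with no focal family of size $r$.
We prove the main theorem of~\cite{AH}, with $\frac12$ in place of the two
unspecified positive constants, depending on $r$, in its part (b).

\begin{theorem} \label{thm:main}
Let $r\ge3$ and $n\ge1$. Then:
\begin{itemize}
\item[(a)] $g^{\ns}_r(n)\le g^{\ff}_r(n)\le
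(r-1)2^{\lceil\frac{(r-2)n}{r-1}\rceil}$.
\item[(b)] $\displaystyle
g^{\ns}_r(n)\ge\frac12\Big(\frac{2}{(r+1)^{1/(r-1)}}\Big)^n$ \ and \
$\displaystyle g^{\ff}_r(n)\ge\frac12\Big(\frac{2}{r^{1/(r-1)}}\Big)^n$.
\end{itemize}
\end{theorem}

For near-sunflowers of size $4$, the lower bound $(\frac85)^{n/3}$ (up to a
constant) is due to Alon, K\"orner and Monti~\cite{AKM}. For $r=3$, the families
with no focal family are the $2$-frameproof codes; see Blackburn~\cite{B}.
Later work by Huang, Shangguan, Zhang and Zhao~\cite{HSZZ} gives asymptotically
sharp bounds for focal families when the length is fixed and the alphabet grows.

Our simplification concerns part (b), which takes up most of the proof
in~\cite{AH}. There, one keeps each set with probability $p$, counts the
near-sunflowers in the whole cube, deletes a member from each one that survives,
and chooses $p$ to balance the expected gain against the expected loss. The
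calculation is then repeated for focal families. Here we color the cube so that
no forbidden family is monochromatic, and take a color class. Nothing is deleted,
there is no tradeoff to balance, and one union bound covers both cases. The reason
is that a near-sunflower is a translate, modulo $2$, of a family of pairwise
disjoint sets. Under an additive coloring, its $2^n$ translates are monochromatic
all together or not at all, so they count as a single event. For part (a) we claim
no new idea: we give the pigeonhole argument of~\cite{AH}, condensed to an
injection.

A union bound over random linear codes is a standard tool in coding theory.
Koml\'os applied it to codes in which no two nonzero words have disjoint supports
(see Mikl\'os~\cite{M} and Cohen and Lempel~\cite{CL}). The closest argument to
ours is that of Plagne and Schmid~\cite[Section~3]{PS}, who extended this to any
number of words in their study of Davenport constants, by counting subspaces with
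Gaussian binomial coefficients. Translated into the present language, their count
already gives the focal half of (b). What we add is this connection, and the
observation that near-sunflowers are covered by the same computation. Using
independent random weights also removes the need to count subspaces.

Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}, and
uses no outside result. Sections~\ref{sec:q} and~\ref{sec:linear} record what the
argument gives for larger alphabets and for linear codes.

\section{Proof of Theorem~\ref{thm:main}} \label{sec:proof}

\paragraph{The upper bound.}
The first inequality holds because focal families are near-sunflowers. For the
second, let $\FF$ have no focal family of size $r$, and take pairwise disjoint
sets $B_1,\ldots,B_{r-1}\subseteq[n]$ of size $\lfloor\frac{n}{r-1}\rfloor$. For
each $X\in\FF$ there is a $j$ such that no other member of $\FF$ agrees with $X$
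outside $B_j$. Otherwise there would be $X_1,\ldots,X_{r-1}\in\FF$ with
$\emptyset\ne X\sd X_j\subseteq B_j$, making $X$ the focus of a focal family of
size $r$. So $X$ is determined by the pair $(j,X\setminus B_j)$, and there are
$(r-1)2^{n-\lfloor\frac{n}{r-1}\rfloor}=(r-1)2^{\lceil\frac{(r-2)n}{r-1}\rceil}$
such pairs.

\paragraph{The lower bounds.}
The members of a near-sunflower can be written as $X_j=Z\sd P_j$, where the
\emph{petals} $P_0,\ldots,P_{r-1}$ are distinct and pairwise disjoint: let $Z$
consist of the elements lying in at least $r-1$ members. For a focal family use
$Z=X_0$, so that $P_0=\emptyset$. Each element of $[n]$ lies in one petal or in
none, which gives it $t$ options, where $t=r+1$ for near-sunflowers and $t=r$ for
focal families. The petals are not all empty, so there are fewer than $t^n$
possible sequences of petals.

Let $K=2^s$ be the power of $2$ with $t^{n/(r-1)}\le K<2t^{n/(r-1)}$. Choose
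$w_1,\ldots,w_n\in\F_2^s$ independently and uniformly at random, and give each
$X\subseteq[n]$ the color $w(X)=\sum_{i\in X}w_i$. Since
$w(Z\sd P_j)=w(Z)+w(P_j)$, the sets $X_j$ all have the same color exactly when
\[ w(P_0)=w(P_1)=\cdots=w(P_{r-1}), \]
whatever $Z$ is. These $r$ sums are independent because the petals are disjoint,
and at least $r-1$ of them are uniform because at most one petal is empty. So they
are all equal with probability $K^{-(r-1)}\le t^{-n}$. By the union bound over the
sequences of petals, some coloring has no monochromatic family of the forbidden
kind. Its largest color class has at least
$2^n/K>\frac12\big(2/t^{1/(r-1)}\big)^n$ members.
\hfill$\square$

\section{Larger alphabets} \label{sec:q}

Over any alphabet, call $r$ distinct vectors focal if in each coordinate at most
one of them differs from a designated one, the focus. When $q$ is a prime power,
the same coloring recovers the $q$-ary lower bound of~\cite[Section~3]{AH}. For
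related existence results over prime fields, see Marchan, Ordaz, Santos and
Schmid~\cite{MOSS}.

\begin{proposition} \label{prop:q}
Let $r\ge3$, let $q$ be a prime power, and put $t=(q-1)(r-1)+1$. Some subset of
$\F_q^n$ of size at least $\frac1q\big(q/t^{1/(r-1)}\big)^n$ has no focal family
of size $r$.
\end{proposition}

\begin{proof}
Subtracting the focus from the other members of a focal family gives nonzero
vectors $y^{(1)},\ldots,y^{(r-1)}$ with pairwise disjoint supports. There are
fewer than $t^n$ such sequences. Take $K=q^s$ with
$t^{n/(r-1)}\le K<qt^{n/(r-1)}$, choose $w_1,\ldots,w_n\in\F_q^s$ independently
and uniformly, and color $x$ by $w(x)=\sum_i x_iw_i$. The family is monochromatic
exactly when every $w(y^{(j)})$ vanishes. These $r-1$ values are independent and
uniform, so this has probability $K^{-(r-1)}\le t^{-n}$. Hence some coloring has
no monochromatic focal family of size $r$, and one of its classes has at least
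$q^n/K$ members.
\end{proof}

The field structure is what makes $w(y^{(j)})$ uniform. For this extension, the
alteration argument of~\cite{AH} has the advantage of applying to every $q$.

\section{Lower bounds in the linear case} \label{sec:linear}

Alon and Holzman~\cite[Section~4]{AH} showed that, for large $n$, a binary linear
code with no focal family of size $4$ has dimension less than $0.44n$. The
alteration argument does not produce linear codes, whereas the proof above does.

\begin{corollary} \label{cor:linear}
For $r\ge3$, the space $\F_2^n$ has a subspace of dimension at least
$\lfloor(1-\frac{\log_2(r+1)}{r-1})n\rfloor$ with no near-sunflower of size $r$,
and one of dimension at least $\lfloor(1-\frac{\log_2r}{r-1})n\rfloor$ with no
focal family of size $r$.
\end{corollary}

\begin{proof}
Identify sets with their characteristic vectors. The coloring found in
Section~\ref{sec:proof} is then a linear map $\F_2^n\to\F_2^s$, where
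$s=\lceil\frac{n\log_2t}{r-1}\rceil$. Its kernel is a color class and has
dimension at least $n-s$.
\end{proof}

The second assertion is the bound of Plagne and Schmid~\cite{PS}. For $r=4$, the
corollary gives dimension at least $\lfloor0.226n\rfloor$ for near-sunflowers and
at least $\lfloor n/3\rfloor$ for focal families.

\end{document}
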